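\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\cD}{\mathcal{D}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title[Enhanced dissipation for stratified viscosity]{A short proof of enhanced dissipation\\ for stratified viscosity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Liao and Zillinger on linear enhanced dissipation for the 2D Navier-Stokes equations with a viscosity depending on the vertical position. The Lyapunov functional is built from one explicit singular integral, used at two length scales. Its commutator with the shear is exactly a Green's function, so that no localization in space or in frequency is needed. The proof uses fewer assumptions and yields a time-independent functional.
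\end{abstract}
\maketitle

\section{Introduction}

This article concerns the incompressible Navier-Stokes equations
\begin{align}\label{eq:NS}
\p_t v+v\cdot\nabla v-\dv(\mu Sv)+\nabla p=0,\qquad \dv v=0,
\end{align}
for $(x,y)\in\T\times\R$, where $\T=\R/2\pi\Z$, $Sv=\nabla v+(\nabla v)^T$ and the viscosity $\mu=\mu(y)>0$ is prescribed. The role of Couette flow is played by the shear flows $(U(y),0)$ with constant stress $\mu U'$, which are steepest where the fluid is least viscous. For the physical background we refer to the survey \cite{GS}.

For constant $\mu$, shearing makes perturbations of Couette flow decay on the time scale $\mu^{-1/3}$. A standard way to see this is an energy estimate with bounded Fourier multipliers \cite{BVW,DWZ}; see \cite{Zil17} for the inviscid case. Liao and Zillinger \cite{LZ} showed that the effect persists, with the local rate $(\mu(U')^2)^{1/3}$, when $\mu$ varies slowly over arbitrarily many orders of magnitude. They first treat viscosities comparable to a constant, by splitting frequency space into three moving regions and estimating their interactions. They then partition $\R$, extend the coefficients from each interval, and glue the resulting estimates across the Biot-Savart law. We know of no other proof.

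Our aim is to prove their theorem directly. Primes denote $y$ derivatives, $z=U(y)$, and $\|\cdot\|$ is the norm of $L^2(U'dx\,dy)=L^2(dx\,dz)$. For $f$ with vanishing $x$ average we set
\begin{align*}
\cD(f)=\|\sqrt\mu\,\nabla f\|^2+\|(\mu(U')^2)^{1/6}|\p_x|^{1/3}f\|^2+\|\sqrt{U'}\,\p_x\nabla^\perp\Delta^{-1}f\|^2 .
\end{align*}

\begin{thm}\label{thm:main}
Let $\mu\in C^2(\R)$ with $\inf\mu>0$ and let $\mu U'$ be constant. Then $(U(y),0)$ is a stationary solution of \eqref{eq:NS}, and the linearized vorticity equation is
\begin{align}\label{eq:omega}
\begin{split}
\p_t\omega+U\p_x\omega&=U''v_2+\dv(\mu\nabla\omega)-\dv(\mu'\nabla v_1)-\mu''\p_xv_2,\\
v&=\nabla^\perp\Delta^{-1}\omega,\qquad\nabla^\perp=(-\p_y,\p_x).
\end{split}
\end{align}
Suppose in addition that
\begin{align}\label{eq:hyp}
\mu\le1\le U',\qquad \Bigl\|\frac{\mu'}{\mu}\Bigr\|_{L^\infty}+\Bigl\|\p_y\frac{\mu'}{\mu}\Bigr\|_{L^\infty}\le0.001 .
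\end{align}
Then there is a time-independent operator $A$ with $\frac12\|f\|\le\|Af\|\le\|f\|$ for all $f\in L^2$, such that for initial data $\omega_{\mathrm{in}}\in L^2$ with $\int\omega_{\mathrm{in}}\,dx=0$ and all $t>0$
\begin{align}\label{eq:main}
\frac{d}{dt}\|A\omega\|^2\le-\frac1{20}\cD(\omega)\le-\frac1{20}\Bigl(\|(\mu(U')^2)^{1/6}\omega\|^2+\|\sqrt{U'}v\|^2\Bigr).
\end{align}
If also $\p_z\ln\mu\in W^{N+1,\infty}$, then the profile $W(t,x,U(y))=\omega(t,x+tU(y),y)$ satisfies the corresponding estimates in $H^N$, as stated in Proposition~\ref{prop:HN}.
\end{thm}

Some remarks on the statement and on the origin of the method are in order.
\begin{itemize}
\item Theorem~\ref{thm:main} contains \cite[Theorem 1.1]{LZ}, which has the constants $0.1$ and $0.001$ in place of $\frac12$ and $\frac1{20}$. Among the assumptions there are $U'\ge1$, $(\sup\mu)^2/\inf\mu<0.1$ and $\|\mu'/\mu\|_{L^\infty}+\|U'\p_y(\mu'/\mu)\|_{L^\infty}<0.001$, and these imply \eqref{eq:hyp}. The further condition on the Fourier transform of $\mu'$ is not needed.
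\item Statements from \cite{LZ} are quoted from the arXiv version of October 2021. We write the equation and the profile as in Lemmas 2.1 and 2.2 there, since the displays in its Theorem 1.1 contain misprints (two signs and a missing $\p_x$).
\item On the Fourier mode $k\geq1$ in $x$ our energy is the quadratic form of $\frac12+\frac18(J_{\kappa_1}+J_{\kappa_2})$, where $J_\kappa$ is the Hilbert transform in $z$, damped at the length scale $1/\kappa(y)$. The choice $\kappa_1=k$ controls the velocity, and $\kappa_2=(kU'/\mu)^{1/3}$ gives enhanced dissipation. For Couette flow $J_\kappa$ has the symbol $\frac2\pi\arctan(\xi/\kappa)$. Such sums of two time-independent multipliers were used by Deng, Wu and Zhang \cite{DWZ}, and these two symbols appear for instance in \cite{LLZ}. A related positive commutator method is developed in \cite{GNRS}.
\item The closest work in technique is that of Bedrossian, He, Iyer and Wang \cite{BHIW}; see also \cite{LiZhao}. For constant viscosity and flows near Couette, they obtain inviscid damping from the operator whose kernel is the Green's function of the Laplacian divided by $y-\tilde y$, and enhanced dissipation from hypocoercivity. We take from them this type of operator and the way it is commuted with a derivative. Here we divide by $U(y)-U(\tilde y)$, which makes the commutator with the shear exact, and we let the Green's function have a variable length scale, so that the same operator also yields the local dissipation rate.
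\end{itemize}

Integration in time gives the following decay estimates.

\begin{cor}
With $\nu=\inf\mu(U')^2$, the solutions in \eqref{eq:main} satisfy
\begin{align*}
\|\omega(t)\|\le2e^{-\nu^{1/3}t/40}\|\omega_{\mathrm{in}}\|,\qquad\int_0^\infty\|\sqrt{U'}\p_xv\|^2dt\le20\|\omega_{\mathrm{in}}\|^2 .
\end{align*}
\end{cor}
\begin{proof}
Integrate \eqref{eq:main}, using $\cD(\omega)\ge\nu^{1/3}\|A\omega\|^2$ for the first estimate.
\end{proof}

The article has three further sections.
\begin{itemize}
\item Section~\ref{sec:notation} derives \eqref{eq:omega} and rewrites it using a single elliptic operator.
\item Section~\ref{sec:L2} constructs $A$ and proves \eqref{eq:main}.
\item Section~\ref{sec:HN} deduces the $H^N$ estimates.
\end{itemize}

\section{The Linearized Equations and Notation}\label{sec:notation}

We start with the first assertion of Theorem~\ref{thm:main}.

\begin{lem}[Linearization]\label{lem:lin}
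If $\mu U'$ is constant, then $(U,0)$ is stationary and the linearized equation is \eqref{eq:omega}. Its right-hand side equals $U''v_2+\Delta(\mu\omega)-2\mu''\p_xv_2$.
\end{lem}
\begin{proof}
For $v=(U,0)$ we have $v\cdot\nabla v=0$ and $\dv(\mu Sv)=((\mu U')',0)=0$. The vorticity of this flow is $-U'$, so the transport term linearizes to $U\p_x\omega-U''v_2$. For $v=\nabla^\perp\psi$ and $\omega=\Delta\psi$ the product rule gives
\begin{align*}
\nabla^\perp\cdot\dv(\mu Sv)&=(\p_x^2-\p_y^2)\bigl(\mu(\p_x^2-\p_y^2)\psi\bigr)+4\p_x\p_y(\mu\p_x\p_y\psi)\\
&=\Delta(\mu\omega)-2\mu''\p_xv_2 .
\end{align*}
Finally, $-\dv(\mu'\nabla v_1)=\p_y(\mu'\omega)-\mu''\p_xv_2$.
\end{proof}

From now on we assume \eqref{eq:hyp} and write
\begin{align*}
\eps=0.001,\qquad b=U',\qquad\sigma=\mu b,\qquad\beta=\frac{b'}{b}=-\frac{\mu'}{\mu}.
\end{align*}
Thus $\sigma$ is a constant, $\|\beta\|_{L^\infty}+\|\beta'\|_{L^\infty}\le\eps$, $\mu\le\sqrt\sigma$ and $\mu''=(\beta^2-\beta')\mu$.

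Since $b$ is bounded, the equation for $W$ is uniformly parabolic on bounded time intervals, with coefficients smooth in $t$ and a bounded non-local term. By standard parabolic theory \cite[Chapter 5]{Pazy}, if $N\ge0$, $\ln\mu\in W^{N+2,\infty}$ and $\omega_{\mathrm{in}}\in H^N$, there is a unique solution with
\begin{align}\label{eq:reg}
W\in C([0,\infty);H^N)\cap C^1((0,\infty);H^N)\cap C((0,\infty);H^{N+2}).
\end{align}
We use this only to justify our computations.

The Fourier modes in $x$ decouple. The $x$ average solves $\p_t\omega=(\mu\omega)''$. It is stable because $\int\mu|\omega|^2dy$ is non-increasing, and it vanishes if it does so initially. The modes $k$ and $-k$ are related by complex conjugation. We therefore fix $k\ge1$ and regard all functions as functions of $y$, or equivalently of $z$. We use the pairing $\langle f,g\rangle=\int f\bar g\,dz=\int f\bar g\,b\,dy$, its norm $\|\cdot\|$, and
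\begin{align*}
\|f\|_0^2=\int|f|^2dy,\qquad\|f\|_1^2=\|f'\|_0^2+k^2\|f\|_0^2,\qquad\|f\|_{-1}=\sup_{\|g\|_1\le1}|\langle f,g\rangle| .
\end{align*}
Define the invertible operator $P:H^2\to L^2$ by
\begin{align*}
Pf=(\p_y^2-k^2)(f/b).
\end{align*}
The viscous term $\Delta(\mu\omega)$ is then $\sigma P\omega$, and the stream function is $b^{-1}P^{-1}\omega$. By Lemma~\ref{lem:lin} the $k$-th mode solves
\begin{align}\label{eq:mode}
(\p_t+ikz)\omega=\sigma P\omega+aP^{-1}\omega,\qquad a=ik\beta+2k^2\mu''/b .
\end{align}

\begin{lem}[Elliptic estimates]\label{lem:P}
For $f\in H^2$ and $g\in H^1$,
\begin{align*}
\re\langle Pf,f\rangle\le-0.99\|f\|_1^2,\qquad|\langle Pf,g\rangle|\le1.01\|f\|_1\|g\|_1 .
\end{align*}
If $\omega\in L^2$ has the velocity $v$, then $\|P^{-1}\omega\|_1$ and $\|bv\|_0$ are at most $1.01\|\omega\|_{-1}$.
\end{lem}
\begin{proof}
An integration by parts gives
\begin{align}\label{eq:form}
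\langle Pf,g\rangle=-\int(f'-\beta f)(\bar g'+\beta\bar g)+k^2f\bar g\;dy .
\end{align}
Hence $|\langle Pf,g\rangle|\le(1+\eps)^2\|f\|_1\|g\|_1$ and
$-\re\langle Pf,f\rangle=\|f\|_1^2-\|\beta f\|_0^2\ge(1-\eps^2)\|f\|_1^2$.
For $u=P^{-1}\omega$ the latter yields $(1-\eps^2)\|u\|_1\le\|\omega\|_{-1}$. Moreover $bv=(\beta u-u',iku)$, so $\|bv\|_0\le(1+\eps)\|u\|_1$.
\end{proof}

We measure dissipation on the $k$-th mode by
\begin{align*}
D(f)=\sigma\|f\|_1^2+k^2\|f\|_{-1}^2+\|(\mu b^2k^2)^{1/6}f\|^2 .
\end{align*}
By Lemma~\ref{lem:P} and $\mu b=\sigma$, the contribution of this mode to $\cD$ is at most $1.03D$.

\section{A Singular Integral and $L^2$ Estimates}\label{sec:L2}

The main result of this section is the following energy estimate. The forcing term is included for use in Section~\ref{sec:HN}.

\begin{prop}\label{prop:L2}
There is a self-adjoint operator $M$ on $L^2(dz)$, with $\frac14\le M\le\frac34$ and $\|Mf\|_1\le\|f\|_1$, which has the following property. If $e^{iktz}\omega\in C^1_tL^2\cap C_tH^2$ and
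\begin{align*}
(\p_t+ikz)\omega=\sigma P\omega+aP^{-1}\omega+F,
\end{align*}
then
\begin{align*}
\frac{d}{dt}\langle M\omega,\omega\rangle\le-0.07D(\omega)+2|\langle F,M\omega\rangle| .
\end{align*}
\end{prop}

We define $M$, state two lemmas and deduce the proposition from them. The lemmas are proved in Section~\ref{sec:lemmas}. In integral kernels a tilde marks evaluation at the second point, as in $\tilde z=U(\tilde y)$ and $\tilde b=b(\tilde y)$.

\begin{defi}[The operators]\label{def:J}
A \emph{scale} is a function $\kappa=c\,b^\theta\ge1$ with constants $c>0$ and $\theta\in[0,1]$. Given a scale, let $\rho'=\kappa$ and $K=e^{-|\rho-\tilde\rho|}$, and set
\begin{align*}
J_\kappa f(z)=\frac i\pi\,\mathrm{p.v.}\!\int\frac{K}{z-\tilde z}f(\tilde z)\,d\tilde z,\qquad
Q_\kappa(f)=\frac12\iint Kf(\tilde z)\overline{f(z)}\,d\tilde z\,dz .
\end{align*}
With the scales $\kappa_1=k$ and $\kappa_2=(kb/\mu)^{1/3}=(k/\sigma)^{1/3}b^{2/3}$ we define
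\begin{align*}
M=\tfrac12+\tfrac18(J_{\kappa_1}+J_{\kappa_2}).
\end{align*}
\end{defi}

The first lemma is all we need to know about the interaction of $J_\kappa$ with the viscous and the non-local terms.

\begin{lem}[Boundedness]\label{lem:bounded}
For every scale, $J_\kappa$ is self-adjoint on $L^2(dz)$ and
\begin{align*}
\|J_\kappa f\|\le\|f\|,\qquad\|J_\kappa f\|_1\le1.01\|f\|_1 .
\end{align*}
\end{lem}

The second lemma describes what is gained from the shear.

\begin{lem}[The transport term]\label{lem:transport}
If $e^{iktz}f\in C^1_tL^2$ and $(\p_t+ikz)f=g$, then for every scale
\begin{align}\label{eq:transport}
\frac{d}{dt}\langle J_\kappa f,f\rangle=-\frac{2k}{\pi}Q_\kappa(f)+2\re\langle g,J_\kappa f\rangle .
\end{align}
Moreover, for $f\in H^1$,
\begin{align}\label{eq:gain}
kQ_{\kappa_1}(f)=k^2\|f\|_{-1}^2,\qquad kQ_{\kappa_2}(f)\ge\|(\mu b^2k^2)^{1/6}f\|^2-1.01\sigma\|f\|_1^2 .
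\end{align}
\end{lem}

\begin{proof}[Proof of Proposition~\ref{prop:L2}]
The bounds on $M$ follow from Lemma~\ref{lem:bounded}. Write $D(\omega)=X^2+Y^2+Z^2$ with $X=\sqrt\sigma\|\omega\|_1$, $Y=k\|\omega\|_{-1}$ and $Z=\|(\mu b^2k^2)^{1/6}\omega\|$. By Lemma~\ref{lem:transport},
\begin{align*}
\frac{d}{dt}\langle M\omega,\omega\rangle\le-\frac{Y^2+Z^2-1.01X^2}{4\pi}+2\re\langle\sigma P\omega+aP^{-1}\omega+F,M\omega\rangle .
\end{align*}
For the viscous term, Lemmas~\ref{lem:P} and~\ref{lem:bounded} give
\begin{align*}
2\sigma\re\langle P\omega,M\omega\rangle&=\sigma\re\langle P\omega,\omega\rangle+\tfrac\sigma4\re\langle P\omega,(J_{\kappa_1}+J_{\kappa_2})\omega\rangle\\
&\le\bigl(-0.99+\tfrac12(1.01)^2\bigr)X^2\le-0.47X^2 .
\end{align*}
For the non-local term, consider any coefficient $h=ikh_1+2k^2h_2/b$. Then
\begin{align*}
\langle hu,Mg\rangle=ik\langle M(h_1u),g\rangle+2k^2\int h_2u\,\overline{Mg}\,dy,
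\end{align*}
and since $M$ is a contraction for $\|\cdot\|_1$,
\begin{align}\label{eq:nonlocal}
|\langle hu,Mg\rangle|\le\Bigl(\bigl(\|h_1\|_{L^\infty}+\|h_1'\|_{L^\infty}\bigr)k\|g\|_{-1}+2\|h_2\|_{L^\infty}\|g\|_1\Bigr)\|u\|_1 .
\end{align}
We apply this with $h_1=\beta$ and $h_2=\mu''$. As $|\mu''|\le\eps\mu\le\eps\sqrt\sigma$ and $\|P^{-1}\omega\|_1\le1.01Y$, we get
\begin{align*}
2|\langle aP^{-1}\omega,M\omega\rangle|\le2.02\,\eps\,(Y+2X)Y\le0.005(X^2+Y^2).
\end{align*}
Adding the three estimates and using $0.079\le\frac1{4\pi}\le0.08$ proves the claim.
\end{proof}

\begin{proof}[Proof of \eqref{eq:main}]
Let $A$ act as $M^{1/2}$ on each mode $k\ge1$, as the complex conjugate operator on the mode $-k$, and as the identity on the $x$ average. Then $\frac12\|f\|\le\|Af\|\le\|f\|$. Apply Proposition~\ref{prop:L2} with $F=0$ and sum over $k$, noting that $0.07/1.03>\frac1{20}$. The sum may be differentiated term by term by \eqref{eq:reg} and \eqref{eq:transport}, because $K\le e^{-|y-\tilde y|}$ bounds $Q_\kappa$ on $L^2$ uniformly in $k$. The second inequality in \eqref{eq:main} holds since $|k|\ge1$.
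\end{proof}

\subsection{Proofs of the Lemmas}\label{sec:lemmas}

We use two classical facts. First, the operators $H^\delta$ with kernels $\frac i\pi(z-\tilde z)^{-1}1_{|z-\tilde z|>\delta}$ are uniformly bounded on $L^2(dz)$ and converge strongly, as $\delta\to0$, to a self-adjoint unitary operator $H$ \cite[Chapter II]{Stein}. Second, by Schur's test, a kernel dominated by a symmetric function $S$ defines an operator on $L^2(dy)$ of norm at most $\sup_y\int S\,d\tilde y$.

\begin{proof}[Proof of Lemma~\ref{lem:bounded}]
Write $J=J_\kappa$ and let $J^\delta$ be its truncation to $|z-\tilde z|>\delta$. Since $e^{-|r|}=\int e^{isr}\frac{ds}{\pi(1+s^2)}$, we have
\begin{align*}
J^\delta=\int_\R e^{is\rho}H^\delta e^{-is\rho}\frac{ds}{\pi(1+s^2)} .
\end{align*}
By dominated convergence $J^\delta\to J$ strongly, and $J$ is an average of unitary conjugates of $H$. It is hence a self-adjoint contraction on $L^2(dz)$.

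For the second bound we compare two error kernels with
\begin{align*}
S=\frac\eps\pi\min(\kappa,\tilde\kappa)\,e^{-(1-2\eps)|\rho-\tilde\rho|},\qquad\text{for which}\quad\int S\,d\tilde y\le\frac{2\eps}{\pi(1-2\eps)}\le\eps .
\end{align*}
Both comparisons use that $\ln b$ and $\ln\kappa$ are $\eps$-Lipschitz in $y$, and that $|y-\tilde y|\le|\rho-\tilde\rho|$ because $\kappa\ge1$. Below, $\eta$ is a point between $y$ and $\tilde y$ given by the mean value theorem in the variable $z$.

\emph{Changing the weight.} The operator $b^{1/2}Jb^{-1/2}$ is a contraction on $L^2(dy)$. Since $\p_z\sqrt b=\beta/(2\sqrt b)$, the kernel of $J-b^{1/2}Jb^{-1/2}$ with respect to $d\tilde y$ has modulus
\begin{align*}
\frac K\pi\,\tilde b^{1/2}\,\frac{|\tilde b^{1/2}-b^{1/2}|}{|z-\tilde z|}\le\frac{\eps K}{2\pi}\Bigl(\frac{\tilde b}{b(\eta)}\Bigr)^{1/2}\le S .
\end{align*}
Thus $J$ has norm at most $1+\eps$ on $L^2(dy)$. So does its adjoint on that space, which is $bJb^{-1}$.

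\emph{Commuting a derivative.} By density let $f\in C^1_c$. Substituting $\tilde z=z-r$ in $J^\delta f$ and applying $\p_y=b\p_z$ gives
\begin{align*}
(J^\delta f)'=bJ^\delta(f'/b)+\frac i\pi\int_{|z-\tilde z|>\delta}b\tilde b\,\frac{(\p_z+\p_{\tilde z})K}{z-\tilde z}f(\tilde y)\,d\tilde y .
\end{align*}
We have $\p_z\rho=\kappa/b$ and $|\p_z(\kappa/b)|\le\eps\kappa/b^2$. The last kernel therefore has modulus
\begin{align*}
\frac K\pi\,b\tilde b\,\frac{|\kappa/b-\tilde\kappa/\tilde b|}{|z-\tilde z|}\le\frac{\eps K}{\pi}\,\frac{b\tilde b}{b(\eta)^2}\,\kappa(\eta)\le S .
\end{align*}
Letting $\delta\to0$ we find $\|(Jf)'-bJb^{-1}f'\|_0\le\eps\|f\|_0$. Together with the previous step and $k\ge1$, this gives $\|Jf\|_1\le(1+2\eps)\|f\|_1$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:transport}]
The operator $J(t)=e^{iktz}J_\kappa e^{-iktz}$ has the kernel
\begin{align*}
\frac i\pi\frac{K}{z-\tilde z}e^{ikt(z-\tilde z)},\qquad\text{with time derivative}\quad-\frac k\pi Ke^{ikt(z-\tilde z)} .
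\end{align*}
As $K$ decays exponentially, $J(t)$ is $C^1$ in operator norm. The product rule for $\langle J(t)e^{iktz}f,e^{iktz}f\rangle$ gives \eqref{eq:transport}.

Next, $\frac12K$ is the Green's function, with respect to $dy$, of the positive operator $L=\kappa-\p_y\kappa^{-1}\p_y$. Hence $Q_\kappa(f)=\int L^{-1}(bf)\,\overline{bf}\,dy$, and completing the square shows that
\begin{align*}
Q_\kappa(f)=\max_{\phi\in H^1}\Bigl(2\re\langle f,\phi\rangle-\int\kappa|\phi|^2+\kappa^{-1}|\phi'|^2\,dy\Bigr).
\end{align*}
For $\kappa=k$ the last integral is $k^{-1}\|\phi\|_1^2$, so the maximum is $k\|f\|_{-1}^2$. For $\kappa=\kappa_2$ we insert $\phi=bf/\kappa$, for which $\phi'=\frac b\kappa(f'+\frac13\beta f)$, and obtain
\begin{align*}
kQ_{\kappa_2}(f)\ge\int\frac{kb}{\kappa}|f|^2\,b\,dy-\int\frac{kb^2}{\kappa^3}\,\bigl|f'+\tfrac13\beta f\bigr|^2dy .
\end{align*}
Since $kb/\kappa=(\mu b^2k^2)^{1/3}$ and $kb^2/\kappa^3=\sigma$, this implies \eqref{eq:gain}.
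\end{proof}

\section{Estimates in $H^N$}\label{sec:HN}

It remains to treat derivatives of the profile. As in \cite{Zil21,LZ}, we commute derivatives through the equation and absorb the errors into the dissipation of lower derivatives. Let $\Gamma=\p_z+t\p_x$, so that $\Gamma^n\omega$ is $\p_z^nW$ written in the original coordinates. Accordingly $\|A\Gamma^n\omega\|=\|A(t)\p_z^nW\|$, where $A(t)$ is $A$ conjugated by the shear.

\begin{prop}\label{prop:HN}
Let $\mu,U$ be as in Theorem~\ref{thm:main} and let $\p_z\ln\mu\in W^{N+1,\infty}$. There are $c_0,\dots,c_N\ge1$, depending only on $N$ and $\|\p_z\ln\mu\|_{W^{N+1,\infty}(dy)}$, such that for $\omega_{\mathrm{in}}\in H^N$ with $\int\omega_{\mathrm{in}}\,dx=0$ and all $t>0$
\begin{align*}
\frac{d}{dt}\sum_{n=0}^Nc_n\|A(t)\p_z^nW\|^2&\le-\frac1{20}\sum_{n=0}^N\cD(\Gamma^n\omega)\\
&\le-\frac1{20}\Bigl(\|\sqrt\mu(\p_z-t\p_x)\p_z^NW\|^2+\|(\mu(U')^2)^{1/6}\p_z^NW\|^2\Bigr).
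\end{align*}
\end{prop}

This is the estimate of \cite[Proposition 5.1]{LZ}. Since $\p_x$ commutes with the equation, it also applies to $x$ derivatives, and so $\|W(t)\|_{H^N}\le C\|W(0)\|_{H^N}$. The variable in which the $W^{N+1,\infty}$ norm is taken is not specified in \cite{LZ}. Taking it in $z$ gives the same class of viscosities, because $U'$ is bounded above and below; our constants then depend on that norm and on $\sup U'$.

\begin{proof}
We fix $k\ge1$, so that $\Gamma=\p_z+ikt$. The letter $C$ denotes constants with the same dependence as the $c_n$, and $0\le j,n\le N$.

\emph{The coefficients.} Let $\gamma=-\p_z\ln\mu=\beta/b$. Then $\beta'=\beta^2+b\gamma'$ and
\begin{align*}
\p_zb=\beta,\qquad\p_z\beta=\beta'/b,\qquad\p_z\beta'=2\beta\beta'/b+\beta\gamma'+\gamma'' .
\end{align*}
By induction $\p_z^j\beta'$ is a polynomial in $b^{-1},\beta,\beta',\gamma',\dots,\p_y^{j+1}\gamma$, and hence $|\p_z^j\beta'|\le C$. Using the first two identities again, together with $b\ge1$ and $\mu''/b=\sigma b^{-2}(\beta^2-\beta')$, we obtain
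\begin{align}\label{eq:coeff}
|\p_z^jb^{\pm1}|\le Cb^{\pm1},\qquad|\p_z^j\beta|+|(\p_z^j\beta)'|\le C,\qquad|\p_z^j(\mu''/b)|\le C\mu/b .
\end{align}
In the variable $z$ we have $\|f\|_1^2=\int b|\p_zf|^2+k^2b^{-1}|f|^2\,dz$, and \eqref{eq:form} reads
\begin{align*}
\langle Pf,g\rangle=-\int b\,\p_zf\,\p_z\bar g+\beta(\p_zf\,\bar g-f\,\p_z\bar g)+\frac{k^2-\beta^2}{b}f\bar g\;dz .
\end{align*}
Let $P_j$ be the operator obtained by applying $\p_z^j$ to the three coefficients in this formula. Since $\mu\le\sqrt\sigma$, the estimates \eqref{eq:coeff} and \eqref{eq:nonlocal} yield
\begin{align}\label{eq:bilinear}
|\langle P_jf,g\rangle|\le C\|f\|_1\|g\|_1,\qquad|\langle(\p_z^ja)f,Mg\rangle|\le C\|f\|_1D(g)^{1/2}.
\end{align}

\emph{The commutators.} Set $\omega_n=\Gamma^n\omega$ and $u_n=\Gamma^nP^{-1}\omega$. Leibniz' rule gives $\Gamma^nP=\sum_{j=0}^n\binom njP_j\Gamma^{n-j}$, and thus
\begin{align*}
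u_n=P^{-1}\omega_n+r_n,\qquad r_n=-P^{-1}\sum_{j=1}^n\binom njP_ju_{n-j}.
\end{align*}
By Lemma~\ref{lem:P}, \eqref{eq:bilinear} and induction on $n$,
\begin{align*}
\|r_n\|_1+\sum_{l<n}\|u_l\|_1\le C\sum_{l<n}\|\omega_l\|_{-1}\le C\sum_{l<n}D(\omega_l)^{1/2}.
\end{align*}
As $\Gamma$ commutes with $\p_t+ikz$, the function $\omega_n$ solves \eqref{eq:mode} with the forcing
\begin{align*}
F_n=ar_n+\sum_{j=1}^n\binom nj\bigl(\sigma P_j\omega_{n-j}+(\p_z^ja)u_{n-j}\bigr).
\end{align*}
By \eqref{eq:bilinear} we have $|\langle F_n,M\omega_n\rangle|\le CD(\omega_n)^{1/2}\sum_{l<n}D(\omega_l)^{1/2}$. Proposition~\ref{prop:L2} and Young's inequality therefore give
\begin{align*}
\frac{d}{dt}\langle M\omega_n,\omega_n\rangle\le-0.06\Bigl(D(\omega_n)-C_*\sum_{l<n}D(\omega_l)\Bigr),
\end{align*}
with $C_*$ independent of $k$. Choose $c_N=1$ and, going downwards, $c_l=1+C_*\sum_{n>l}c_n$. Then
\begin{align*}
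\frac{d}{dt}\sum_{n=0}^Nc_n\langle M\omega_n,\omega_n\rangle\le-0.06\sum_{n=0}^ND(\omega_n).
\end{align*}
Summing over $k$ as before, with $0.06/1.03>\frac1{20}$, gives the first inequality of the proposition. The second follows because $\p_y$ becomes $U'(\p_z-t\p_x)$ on profiles and $U'\ge1$. This completes the proof of Theorem~\ref{thm:main}.
\end{proof}

\begin{thebibliography}{GNRS20}

\bibitem[BHIW23]{BHIW}
Jacob Bedrossian, Siming He, Sameer Iyer, and Fei Wang.
\newblock Stability threshold of nearly-Couette shear flows with Navier boundary conditions in 2D.
\newblock arXiv:2311.00141, 2023.

\bibitem[BVW18]{BVW}
Jacob Bedrossian, Vlad Vicol, and Fei Wang.
\newblock The Sobolev stability threshold for 2D shear flows near Couette.
\newblock {\em Journal of Nonlinear Science}, 28(6):2051--2075, 2018.

\bibitem[DWZ20]{DWZ}
Wen Deng, Jiahong Wu, and Ping Zhang.
\newblock Stability of Couette flow for 2D Boussinesq system with vertical dissipation.
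\newblock arXiv:2004.09292, 2020.

\bibitem[GNRS18]{GNRS}
Emmanuel Grenier, Toan~T. Nguyen, Fr\'ed\'eric Rousset, and Avy Soffer.
\newblock Linear inviscid damping and enhanced viscous dissipation of shear flows by using the conjugate operator method.
\newblock arXiv:1804.08291, 2018.

\bibitem[GS14]{GS}
Rama Govindarajan and Kirti~Chandra Sahu.
\newblock Instabilities in viscosity-stratified flow.
\newblock {\em Annual Review of Fluid Mechanics}, 46:331--353, 2014.

\bibitem[LiZh23]{LiZhao}
Hui Li and Weiren Zhao.
\newblock Asymptotic stability in the critical space of 2D monotone shear flow in the viscous fluid.
\newblock arXiv:2306.03555, 2023.

\bibitem[LLZ25]{LLZ}
Hui Li, Ning Liu, and Weiren Zhao.
\newblock Stability threshold of the two-dimensional Couette flow in the whole plane.
\newblock arXiv:2501.10818, 2025.

\bibitem[LZ21]{LZ}
Xian Liao and Christian Zillinger.
\newblock On variable viscosity and enhanced dissipation.
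\newblock arXiv:2110.10976, 2021. Published in {\em Nonlinearity}, 36(11):6071--6103, 2023.

\bibitem[Paz83]{Pazy}
Amnon Pazy.
\newblock {\em Semigroups of Linear Operators and Applications to Partial Differential Equations}.
\newblock Springer, 1983.

\bibitem[Ste70]{Stein}
Elias~M. Stein.
\newblock {\em Singular Integrals and Differentiability Properties of Functions}.
\newblock Princeton University Press, 1970.

\bibitem[Zil17]{Zil17}
Christian Zillinger.
\newblock Linear inviscid damping for monotone shear flows.
\newblock {\em Trans. Amer. Math. Soc.}, 369(12):8799--8855, 2017.

\bibitem[Zil21]{Zil21}
Christian Zillinger.
\newblock Linear inviscid damping in Sobolev and Gevrey spaces.
\newblock {\em Nonlinear Analysis}, 213:112492, 2021.

\end{thebibliography}

\end{document}
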